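# Sharp Mach-uniform error estimates for an asymptotic-preserving IMEX scheme for the barotropic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the linearly implicit acoustic–advection splitting for the nonlinear barotropic Euler equations, under a CFL condition independent of the Mach number $\varepsilon\in(0,1]$. For smooth solutions, well-prepared or not, the scheme keeps the density positive, dissipates energy, and is bounded in high Sobolev norms uniformly in $\varepsilon$ and the mesh size $h$. If the datum has acoustic amplitude $A$, the error is $O(h+A\min\{1,h/\varepsilon^2\})$. The error in the solenoidal velocity is $O(h+A\min\{\varepsilon,h/\varepsilon\})$. Both bounds are attained throughout the parameter range. No bound on the numerical solution is assumed.

## 1. Introduction

Consider, on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with $d\ge2$,

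$$\partial_t\rho+\operatorname{div}m=0,\qquad \partial_tm+\operatorname{div}\frac{m\otimes m}{\rho}+\frac{\nabla p(\rho)}{\varepsilon^2}=0. \tag{1}$$

The pressure is smooth, $p'>0$, and we normalise $p'(1)=1$. The velocity is $u=m/\rho$.

On a uniform grid of width $h$, let $D_j$ be the central differences, $\nabla_h$ and $\operatorname{div}_h$ the corresponding gradient and divergence, and $\Delta_h$ the $(2d+1)$-point Laplacian. Fix $\lambda>0$, and put $\tau=\kappa h$ and $t_n=n\tau$. We study the conservative scheme

$$\begin{aligned}
&\frac{\rho^{n+1}-\rho^n}{\tau}+\operatorname{div}_hm^{n+1}=\lambda h\Delta_h\rho^{n+1},\\
&\frac{m^{n+1}-m^n}{\tau}+\operatorname{div}_h\frac{m^n\otimes m^n}{\rho^n}+\frac{\nabla_h\big(\rho^{n+1}+p(\rho^n)-\rho^n\big)}{\varepsilon^2}=\lambda h\Delta_hm^{n+1}.
\end{aligned}\tag{2}$$

Each step is one constant-coefficient linear solve. This is the scheme implemented by Anandan and Lukáčová-Medvid'ová [1], except that we keep the explicit remainder $p(\rho^n)-\rho^n$. Dropping it amounts to taking $p(\rho)=\rho$, a case included here. Splittings of this kind go back to [4, 6, 10].

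Asymptotic-preserving schemes are meant to be accurate at every Mach number on a grid that does not resolve $\varepsilon$. The best previous results we know are the following.

* Consistency or convergence as $\varepsilon\to0$ on a fixed grid is established in [1, 6, 7, 11]. The two iterated limits in $h$ and $\varepsilon$ are treated in [3].
* An energy inequality is proved in [1] for a variant of (2) with nonlinearly implicit pressure. Its viscosity condition has the jumps of $u^{n+1}$ in a denominator. For the implemented scheme it holds up to $O(\varepsilon^2)$. Convergence is left open there.
* Feireisl et al. [8] estimate the distance from an implicit Navier–Stokes scheme to the incompressible solution, for well-prepared data.
* Anandan, Arun, Krishnamurthy and Lukáčová-Medvid'ová [2] prove error estimates for a nonlinearly implicit scheme for (1) in two separate regimes. One is for fixed $\varepsilon$. The other compares with the incompressible solution, for well-prepared data, as $\varepsilon,h,\tau\to0$. Both assume uniform pointwise bounds on the numerical density and velocity.

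We bound the error against the compressible solution uniformly in $\varepsilon$, allow ill-prepared data, prove the required bounds on the numerical solution, and give matching lower bounds. To our knowledge this is the first such result for an IMEX scheme for the nonlinear Euler equations.

The proof uses the symmetrisation of Klainerman and Majda [12], Tadmor's entropy potential [16], and a splitting of the parameter range in the spirit of Golse, Jin and Levermore [9]. For large acoustic waves we use averaging, as in Schochet [15], and the fact that resonant acoustic triads are collinear. Masmoudi [14] and Danchin [5] exploited this fact for viscous flow. Here the dissipation of the implicit time step takes the place of physical viscosity.

## 2. Results

Write $\rho=1+\varepsilon r$ and $U=(r,m)$, so that the $L^2$ norm of $U$ is the natural energy norm. With summation over $j$, (1) and (2) become

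$$\partial_tU+\varepsilon^{-1}LU+\mathcal N(U)=0,\qquad \mathcal LU^n+\tau\mathcal N_h(U^n)=0. \tag{3}$$

Here $LU=L_j\partial_jU=(\operatorname{div}m,\nabla r)$ and $L_h=L_jD_j$. The nonlinear terms are $\mathcal N=\partial_jF_j$ and $\mathcal N_h=D_jF_j$, where

$$F_j(U)=\Big(0,\ \frac{m_jm}{\rho}+\frac{p(\rho)-p(1)-\varepsilon r}{\varepsilon^2}\,\mathbf e_j\Big).$$

With $\delta Z^n=Z^{n+1}-Z^n$, the linear part of the scheme is

$$\mathcal LZ^n=\delta Z^n+\frac\tau\varepsilon L_hZ^{n+1}-\tau\lambda h\Delta_hZ^{n+1}.$$

Fix an integer $k>d/2$, and put $s=2k+4$ and $q=s-2$. For grid functions, $\|f\|_j$ is the $H^j$ norm defined through the discrete Fourier coefficients, with weight $(1+|\xi|^2)^{j/2}$ and $|\xi|_\infty\le\pi/h$. Continuous functions are restricted to the grid without comment. Let $P$ and $P_h$ be the orthogonal projections onto $\ker\operatorname{div}$ and $\ker\operatorname{div}_h$.

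Fix $M\ge2$ and $T>0$. We consider solutions $U\in C([0,T];H^s)$ of (1) with

$$\|U(t)\|_{H^s}\le M,\qquad \rho(t)\ge1/M\qquad(0\le t\le T). \tag{4}$$

Data bounded in $H^s$, with density bounded below, give such solutions with $M,T$ independent of $\varepsilon$ [12, 13]. Define the *acoustic amplitude* $A$ by

$$A=\|U(0)-(\varepsilon\mathfrak p_0,v_0)\|_{H^s},\qquad v_0=Pm(0),\quad \mathfrak p_0=-\Delta^{-1}\operatorname{div}\operatorname{div}(v_0\otimes v_0).$$

It is bounded in terms of $M$. Finally, put

$$\theta=\min\{1,h/\varepsilon^2\}.$$

**Theorem 1 (uniform stability and accuracy).** There are $\kappa_*\in(0,1]$ and $C$, depending only on $d,k,p,\lambda,M,T$, and for each $\kappa\in(0,\kappa_*]$ there is $h_*>0$, such that the following holds. Let $\varepsilon\in(0,1]$ and $h\le h_*$. Let $U$ satisfy (4), and start (2) from the grid values of $U(0)$. Then, for $t_n\le T$:

(a) $\rho^n\ge1/C$, $\|U^n\|_s\le C\|U(0)\|_{H^s}$, and the discrete total energy is nonincreasing;

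(b) $\|U^n-U(t_n)\|_{k+1}\le C(h+A\theta)$;

(c) $\|P_hu^n-Pu(t_n)\|_k\le C(h+\varepsilon A\theta)$.

**Theorem 2 (sharpness).** Fix $\kappa\le\kappa_*$. There is $c>0$ such that, for all small $h$, all $\varepsilon\in(0,1]$ and all $A_0\in[0,1]$, with $N=\lfloor T/\tau\rfloor$,

$$\sup\|U^N-U(t_N)\|_0\ge c(h+A_0\theta),\qquad \sup\|P_hu^N-Pu(t_N)\|_0\ge c(h+\varepsilon A_0\theta).$$

The suprema are over solutions satisfying (4) with $A\le A_0$.

The worst errors over $\varepsilon\in(0,1]$ therefore have exactly the following orders. The loss of order occurs at $\varepsilon\approx\sqrt h$.

| Data | Full state $U$ | Solenoidal velocity |
|---|---|---|
| $A=O(\varepsilon^2)$ | $h$ | $h$ |
| Well-prepared, $A=O(\varepsilon)$ | $h^{1/2}$ | $h$ |
| Ill-prepared, $A=O(1)$ | $1$ | $h^{1/2}$ |

The next theorem does not require the compressible solution to stay smooth.

**Theorem 3 (joint limit for ill-prepared data).** Let $v\in C([0,T];H^s)$ solve the incompressible Euler equations, with $\|v(t)\|_{H^s}\le M$. Start (2) from any $U_0=(r_0,m_0)$ with $\|U_0\|_{H^s}\le M$ and $Pm_0=v(0)$. With constants as in Theorem 1, if $\kappa\le\kappa_*$, $h\le h_*$ and $\varepsilon^2\le\tau$, then

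$$\max_{t_n\le T}\|P_hu^n-v(t_n)\|_k\le C(h+\varepsilon),\qquad \Big(\sum_{0<t_n\le T}\tau\|u^n-v(t_n)\|_k^2\Big)^{1/2}\le C\Big(h+\frac{\varepsilon}{\sqrt\tau}\Big).$$

The results concern smooth data and periodic Cartesian grids. We do not optimise $s$, $\kappa_*$ or $h_*$. Below, constants never depend on $\varepsilon$, $h$ or the time index, and those denoted $C$ or $C_K$ do not depend on $\kappa\le1$.

## 3. Preliminaries

### 3.1. The symmetriser

Call an $\varepsilon$-dependent function of $U$ *regular* if it and each of its derivatives are bounded, uniformly in $\varepsilon$, on every set $\{|U|\le K,\ \rho\ge1/K\}$. These sets are convex. The $F_j$ are regular, with $F_j(0)=0$ and $F_j'(0)=0$.

Let $H''=p'/\rho$ and $H(1)=H'(1)=0$. The entropy

$$\eta(U)=\frac{|m|^2}{2\rho}+\frac{H(\rho)}{\varepsilon^2}$$

is the total energy density up to an affine function of $\rho$. Its Hessian $S(U)$ is a fixed smooth positive definite function of $\varepsilon U$, and $S(0)=\mathrm{Id}$. Put $f_j(U)=\varepsilon^{-1}L_jU+F_j(U)$. Since $\eta$ is an entropy, $Sf_j'$ is symmetric. Moreover,

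$$\varepsilon^{-1}(S-\mathrm{Id})\quad\text{and}\quad Sf_j'-\varepsilon^{-1}L_j\quad\text{are regular.} \tag{5}$$

### 3.2. Grid calculus

Let $\partial_j^+$ be the forward differences and $\partial^\alpha$ their products. The following standard facts hold uniformly in $h$.

* $\|f\|_j^2$ is equivalent to $\sum_{|\alpha|\le j}\|\partial^\alpha f\|_0^2$, and the usual interpolation inequalities hold.
* $\|f\|_\infty\le C\|f\|_k$.
* For $j\ge k$, $\|fg\|_j\le C\|f\|_j\|g\|_j$, and restriction to the grid satisfies $\|f\|_j\le C\|f\|_{H^j}$.

Direct computation and skew-adjointness of $D_j$ give

$$\|[D_j,a]z\|_0\le\|\partial_j^+a\|_\infty\|z\|_0,\qquad |\langle z,aD_jz\rangle|\le\tfrac12\|\partial_j^+a\|_\infty\|z\|_0^2\quad\text{if }a=a^T. \tag{6}$$

Suppose $\|U\|_q\le K$ and $\rho\ge1/K$, and let $\Psi$ be regular. By the discrete product rule and the integral mean value formula, $\partial^\alpha\Psi(U)$ is a sum of products of shifted differences of $U$, of total order $|\alpha|$, with bounded coefficients. Differences of order at most $k+2$ are bounded pointwise. If the total order is at most $s+1$, at most one factor has higher order. Hence

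$$\|\Psi(U)-\Psi(0)\|_j\le C_K\|U\|_j\qquad(j\le s). \tag{7}$$

The same holds for functions of several grid functions. If $\Psi''$ is regular, Taylor's formula therefore gives

$$\|D_j\Psi(U)-\Psi'(U)D_jU\|_k\le C_Kh. \tag{8}$$

Let $\sigma_j$ be the average over $[x_j-h,x_j+h]$, so that $D_j=\sigma_j\partial_j$, and let $\sigma=\prod_j\sigma_j$. Define the interpolant

$$IU=(\sigma r,Im),\qquad (Im)_j=\prod_{i\ne j}\sigma_i\,m_j.$$

Then $\operatorname{div}_hIm=\sigma\operatorname{div}m$. The only nonzero components of $(L_hI-IL)U$ are $(\sigma_j\sigma-\prod_{i\neq j}\sigma_i)\partial_jr$. Thus, for $j\ge k$,

$$\|IU-U\|_j\le Ch\|U\|_{H^{j+1}},\qquad \|(L_hI-IL)U\|_j\le Ch\|LU\|_{H^{j+1}}. \tag{9}$$

Write $f=Pf+\nabla\phi=IPf+\nabla_h\phi+O(h)$. Since $P_h$ fixes $IPf$ and annihilates $\nabla_h\phi$,

$$\|P_hf-Pf\|_k\le Ch\|f\|_{H^{k+1}}. \tag{10}$$

### 3.3. Exact solutions

For fixed $\varepsilon$, an $H^s$ datum with positive density has a unique local solution. It continues as long as its $H^s$ norm is bounded and its density is bounded below [13, Chapter 2].

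**Lemma 4.** (i) There is $\gamma_0\in(0,1]$ with the following property. Let $V$ obey the bounds (4), and put $R=\partial_tV+\varepsilon^{-1}LV+\mathcal N(V)$. Suppose $\|U_0\|_{H^s}\le2M$ and

$$\gamma:=\|U_0-V(0)\|_{H^{k+3}}+\sup_t\|R\|_{H^{k+3}}\le\gamma_0.$$

Then the solution with datum $U_0$ exists on $[0,T]$, and

$$\rho\ge1/(2M),\qquad \|U\|_{H^s}\le C\|U_0\|_{H^s},\qquad \|U-V\|_{H^{k+3}}\le C\gamma.$$

(ii) Every solution satisfying (4) obeys

$$\|\varepsilon\partial_tU\|_{H^{k+3}}+\|LU\|_{H^{k+3}}\le C(A+\varepsilon),\qquad \|\varepsilon^2\partial_t^2U\|_{H^{k+1}}\le C(A+\varepsilon^2).$$

*Proof.* As long as $\|U\|_{H^q}\le2M$ and $\rho\ge1/(2M)$, (5) and the equation bound $\partial_tS$ and $\partial_j(Sf_j')$ uniformly. Testing $\partial_tZ+f_j'(U)\partial_jZ=G$ with $SZ$ gives

$$\|Z(t)\|_{L^2}^2\le C\Big(\|Z(0)\|_{L^2}^2+\int_0^t\|G\|_{L^2}^2\Big).$$

Since $L$ has constant coefficients, commutators with derivatives involve only $F_j$. The derivative count preceding (7) and Gronwall's lemma give $\|U\|_{H^s}\le C\|U_0\|_{H^s}$. Now $U$ and $V$ are bounded in $W^{k+4,\infty}$, so the same estimate gives $\|U-V\|_{H^{k+3}}\le C\gamma$. For small $\gamma$, interpolation strictly improves the two assumed bounds. This proves (i).

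For (ii), let $Z_l=(\varepsilon\partial_t)^lU$. Since $\mathcal N(U(0))=\mathcal N(0,v_0)+O(A+\varepsilon)$,

$$Z_1(0)=-\varepsilon\big(0,P\operatorname{div}(v_0\otimes v_0)\big)+O(A+\varepsilon^2)\quad\text{in }H^{s-1}.$$

The first term lies in $\ker L$. Thus $Z_2=-LZ_1-\varepsilon\partial_j(F_j'Z_1)$ is $O(A+\varepsilon^2)$ in $H^{s-2}$ at $t=0$.

The function $Z_1$ solves the linearised equation, so $\|Z_1\|_{H^{k+3}}\le C(A+\varepsilon)$. The function $Z_2$ solves it with source $-\partial_j(F_j''[Z_1,Z_1])$, which is $O(A+\varepsilon^2)$ in $H^{k+1}$. This gives the bound on $Z_2$. Finally, $LU=-Z_1-\varepsilon\mathcal N(U)$. ∎

## 4. Discrete stability

The first result needs no smoothness. We write $[\cdot]$ and $\{\cdot\}$ for the jump and the average across a cell face.

**Proposition 5 (energy inequality).** Let $\mathcal K\subset(-1,\infty)\times\mathbb R^d$ be compact and convex, with $0\in\mathcal K$. Suppose $\varepsilon U^n$ and $\varepsilon U^{n+1}$ take values in $\mathcal K$, and put $a=\max(\|U^n\|_\infty,\|U^{n+1}\|_\infty)$. There are $c_{\mathcal K},C_{\mathcal K}>0$ such that, if

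$$\lambda\ge C_{\mathcal K}\big(\max|[U^{n+1}]|+\kappa a^2\big),$$

then

$$h^d\sum\eta(U^{n+1})+c_{\mathcal K}\|\delta U^n\|_0^2\le h^d\sum\eta(U^n).$$

In particular, a sufficiently large viscosity $\lambda\gtrsim a$ and the advective condition $\tau a\le h$ suffice.

*Proof.* On $\varepsilon^{-1}\mathcal K$ we have

$$2c\le S\le C,\quad |S'|\le C\varepsilon,\quad |f_j'|\le C/\varepsilon,\quad |f_j''|\le C,\quad |F_j'(U)|\le C|U|.$$

Write $U=U^{n+1}$ and $V=\eta'(U)$. Convexity and summation by parts give

$$h^d\sum\delta\eta+c\|\delta U^n\|_0^2\le\langle V,\delta U^n\rangle=\kappa h^d\sum_{\rm faces}[V]\cdot\big(\{f_j(U)\}-\{\delta F_j\}-\lambda[U]\big).$$

Since $Sf_j'$ is symmetric, there is a potential $\psi_j$ with $d\psi_j=f_j\cdot dV$. Its jumps sum to zero. Along the segment joining the two states at a face,

$$[V]\cdot\{f_j\}-[\psi_j]=\int_0^1\big(\{f_j\}-f_j(t)\big)\cdot\dot V(t)\,dt.$$

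The first factor is $(\frac12-t)[f_j]+O(|[U]|^2)$, and $[f_j]=O(|[U]|/\varepsilon)$. Also $\dot V=O(|[U]|)$ and $\dot V(t)=\dot V(\frac12)+O(\varepsilon|[U]|^2)$. So the integral is $O(|[U]|^3)$, uniformly in $\varepsilon$.

Finally, $[V]\cdot[U]\ge2c|[U]|^2$ and $|\delta F_j|\le Ca|\delta U^n|$. By Young's inequality,

$$\langle V,\delta U^n\rangle\le\tfrac c2\|\delta U^n\|_0^2+\kappa h^d\sum_{\rm faces}\big(C|[U]|+C\kappa a^2-2c\lambda\big)|[U]|^2.\qquad∎$$

From now on $\|U^0\|_s\le C$ and $t_N\le T$. We use the induction hypothesis

$$\|U^n\|_q\le K,\qquad \rho^n\ge1/K\qquad(0\le n<N). \tag{H$_K$}$$

Unless stated otherwise, sums run over $0\le n<N$ and maxima over $0\le n\le N$.

**Lemma 6.** There are $\kappa_K,h_K>0$ such that (H$_K$), $\kappa\le\kappa_K$ and $h\le h_K$ imply the following.

(i) $\rho^N\ge1/(2K)$, $\ \varepsilon\|\delta U^n\|_{k+1}\le C_K\tau$ for $n<N$, and

$$\max\|U^n\|_s^2+\sum\|\delta U^n\|_s^2\le C_K\|U^0\|_s^2.$$

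(ii) Let $U$ be any solution satisfying (4), with acoustic amplitude $A$, and put $e^n=U^n-IU(t_n)$. Then

$$\max\|e^n\|_{k+1}+\Big(\sum\|\delta e^n\|_{k+1}^2\Big)^{1/2}\le C_K\Big(\|e^0\|_{k+1}+h+\frac{A\tau}{\varepsilon^2}+\frac{Ah}{\varepsilon}\Big).$$

*Proof. Step 1: one time step.* The inverse of $1+\frac\tau\varepsilon L_h-\tau\lambda h\Delta_h$ is a contraction in every $\|\cdot\|_j$, and $\tau D_j$ has norm at most $\kappa$. Hence $\|U^N\|_q\le C_K$. The scheme then gives $\varepsilon\|\delta U^n\|_{q-1}\le C_K\tau$. In particular, $\rho^N\ge1/(2K)$ for small $h$. By (5), the matrices $S^n=S(U^n)$ satisfy $\|\delta S^n\|_\infty\le C_K\tau$.

*Step 2: a linear estimate.* Put $B_j=F_j'(U^n)$. We claim that $\mathcal LZ^n+\tau B_jD_jZ^n=\tau G^n$ for $n<N$ implies

$$\max\|Z^n\|_0^2+\sum\|\delta Z^n\|_0^2\le C_K\Big(\|Z^0\|_0^2+\sum\tau\|G^n\|_0^2\Big). \tag{11}$$

The matrix $S$ symmetrises only the sum of the implicit and explicit Jacobians. We therefore write the equation, with $Z=Z^{n+1}$, as

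$$\delta Z^n+\tau f_j'(U^n)D_jZ-\tau\lambda h\Delta_hZ=\tau B_jD_j\delta Z^n+\tau G^n,$$

and test with $2S^nZ$.

* The time difference gives $\langle S^nZ,Z\rangle-\langle S^nZ^n,Z^n\rangle+\langle S^n\delta Z^n,\delta Z^n\rangle$.
* The transport term is at most $C_K\tau\|Z\|_0^2$ in modulus, by (5) and (6).
* The viscous term is at least $c_K\tau\lambda h\|\partial^+Z\|_0^2-C_K\tau\|Z\|_0^2$.
* After summation by parts, the first term on the right is at most
$$\tfrac12\langle S^n\delta Z^n,\delta Z^n\rangle+C_K\tau^2\big(\|\partial^+Z\|_0^2+\|Z\|_0^2\big).$$

The viscous term absorbs $C_K\tau^2\|\partial^+Z\|_0^2$ if $\kappa\le c_K\lambda/C_K$. By Step 1, $E^n=\langle S^nZ^n,Z^n\rangle$ then satisfies

$$E^{n+1}-E^n+c_K\|\delta Z^n\|_0^2\le C_K\tau\big(E^{n+1}+\|G^n\|_0^2\big).$$

Gronwall's lemma gives (11).

*Step 3: proof of (i).* We have $D_jF_j(U^n)=\tilde B_jD_jU^n$, where $\tilde B_j$ is the mean of $F_j'$ on the segment between $U^n(x\pm h\mathbf e_j)$. Shifts of $\tilde B_j$ by a bounded number of cells differ from $B_j$ by $O(h)$, and $hD_j$ is bounded. With the derivative count preceding (7), this gives

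$$\|\partial^\alpha\mathcal N_h(U^n)-B_jD_j\partial^\alpha U^n\|_0\le C_K\|U^n\|_s\qquad(|\alpha|\le s).$$

Apply (11) to $\partial^\alpha U^n$ and use Gronwall's lemma.

*Step 4: proof of (ii).* Let $V^n=IU(t_n)$ and $R^n=\tau^{-1}\mathcal LV^n+\mathcal N_h(V^n)$. Subtract from $R^n$ the interpolant of the exact equation at time $t_{n+1}$. Taylor's formula, (9) and Lemma 4(ii) give

$$\begin{aligned}\|R^n\|_{k+1}&\le C\sup_t\Big(h+\tau\|\partial_t^2U\|_{H^{k+1}}+\tau\|\partial_t\mathcal N(U)\|_{H^{k+1}}+\frac h\varepsilon\|LU\|_{H^{k+2}}\Big)\\&\le C\big(h+A\tau/\varepsilon^2+Ah/\varepsilon\big).\end{aligned} \tag{12}$$

Write $F_j(U^n)-F_j(V^n)=B_je^n+\Psi_j(U^n,V^n)[e^n,e^n]$ with $\Psi_j$ regular, and apply $\partial^\alpha D_j$ with $|\alpha|\le k+1$. The leading term is $B_jD_j\partial^\alpha e^n$, up to a shift treated as in Step 3. Every other term contains a difference of $e^n$ of order at most $k+1$, and its remaining factors are bounded pointwise. These terms are therefore $O(\|e^n\|_{k+1})$ in $\|\cdot\|_0$. Now use (11) and Gronwall's lemma. ∎

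By (i), $\|U^n\|_\infty\le C_K$ and $|[U^n]|\le C_Kh$. We decrease $\kappa_K$ and $h_K$ so that Proposition 5 applies at every step. When $\varepsilon$ is small in terms of $K$, we apply it with $\mathcal K$ the ball of radius $\frac12$, and obtain

$$\sum\|\delta U^n\|_0^2\le C,\qquad\text{with $C$ independent of $K$.} \tag{13}$$

## 5. The solenoidal velocity

We now show that acoustic errors reach the solenoidal velocity only with a factor $\varepsilon$. Let $\Omega_h(w)_{ij}=D_jw_i-D_iw_j$, and let $\Omega$ be its continuous analogue. Both vanish on the corresponding gradients.

The symbol of $D_j$ is $i\tilde\xi_j$, where $\tilde\xi_j=\sin(\xi_jh)/h$. If $\tilde\xi\ne0$, then $|\tilde\xi|\ge\sin(h/2)/h\ge1/\pi$. Let $G_h$ have symbol $-i\tilde\xi/|\tilde\xi|^2$, taken to be zero where $\tilde\xi=0$. Then $G_h$ is uniformly bounded in every $\|\cdot\|_j$, and $1-P_h=G_h\operatorname{div}_h$.

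**Lemma 7.** In the setting of Lemma 6(ii), let $e_r^n$ be the first component of $e^n$, and put

$$\mathcal E=\max\|e^n\|_{k+1},\qquad \beta=\max\|U^n\|_s+\sup_t\|U\|_{H^s},$$
$$W^n=IPu(t_n),\qquad \zeta^n=P_h\big(\Omega_h(W^n)G_he_r^n\big).$$

Then $\|\zeta^n\|_{k+1}\le C_K\beta\mathcal E$, and

$$\begin{aligned}\max\|P_hu^n-Pu(t_n)-\varepsilon\zeta^n\|_k\le C_K\Big(&\|P_hu^0-Pu(0)\|_k+\varepsilon\|e^0\|_k+h\\&+\varepsilon\beta^2\mathcal E+\varepsilon\sum\|\delta U^n\|_k^2\Big).\end{aligned}$$

*Proof.* The bound on $\zeta^n$ is immediate. Below, $O(\cdot)$ refers to $\|\cdot\|_k$, with constant $C_K$.

*Step 1: the numerical velocity.* Put $\Phi(U)=m/(1+\varepsilon r)$. Since $\varepsilon^{-1}\Phi''$ is regular,

$$\delta u^n=\Phi'(U^{n+1})\delta U^n+O(\varepsilon\|\delta U^n\|_k^2).$$

Write $\mathcal N_h(U^n)=(0,\chi^n)$. The scheme and (8) give

$$\delta U^n=-\tau f_j'(U^{n+1})D_jU^{n+1}+\tau(0,\delta\chi^n)+O(\tau h).$$

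By Lemma 6(i), $\varepsilon\,\delta\chi^n=O(\tau)$. Hence $\Phi'(U^{n+1})(0,\delta\chi^n)=\delta\chi^n+O(\tau)$.

Let $\Theta(r)=\varepsilon^{-2}H'(1+\varepsilon r)$, whose second derivative is regular. For any vector $X=(X_r,X_m)$, direct computation gives

$$\Phi'f_j'X=u_j\Phi'X+\Theta'(r)X_r\mathbf e_j.$$

Take $X=D_jU^{n+1}$, and apply (8) to $\Phi$, $\Theta$ and $|\Phi|^2/2$. We obtain

$$\delta u^n+\tau\Omega_h(u^{n+1})u^{n+1}+\tau\nabla_h\big(\tfrac12|u|^2+\Theta\big)^{n+1}=\tau\delta\chi^n+O(\tau h+\varepsilon\|\delta U^n\|_k^2).$$

Set $w^n=P_h(u^n-\tau\chi^n)$. Since $\Omega_h(w^n)=\Omega_h(u^n)+O(\tau)$,

$$\delta w^n+\tau P_h\big(\Omega_h(w^{n+1})u^{n+1}\big)=O(\tau h+\varepsilon\|\delta U^n\|_k^2). \tag{14}$$

*Step 2: the exact velocity.* We have $\partial_tPu+P(\Omega(Pu)u)=0$, so $\|\partial_tPu\|_{H^{s-1}}\le C\beta^2$. Let a bar denote the average of an exact quantity over $[t_n,t_{n+1}]$. By (9) and (10),

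$$\delta W^n+\tau P_h\big(\Omega_h(W^{n+1})\bar u\big)=O(\tau h). \tag{15}$$

*Step 3: the advecting fields.* Put $z^n=w^n-W^n$. Then $P_h(u^{n+1}-\bar u)=z^{n+1}+O(h)$.

For the complementary part we use $u=m-\varepsilon ru$. The function $ru$ vanishes to second order at $U=0$, and $\varepsilon\partial_t(ru)=O(1)$. Hence

$$\varepsilon\big((ru)^{n+1}-\overline{ru}\big)=O(h+\varepsilon\beta\mathcal E).$$

The two mass equations and $\operatorname{div}_hI=\sigma\operatorname{div}$ give

$$\tau\operatorname{div}_h(m^{n+1}-I\bar m)=-\varepsilon\,\delta e_r^n+O(\tau h).$$

Applying $G_h$ and collecting terms,

$$\tau(u^{n+1}-\bar u)=\tau z^{n+1}-\varepsilon G_h\delta e_r^n+O(\tau h+\tau\varepsilon\beta\mathcal E). \tag{16}$$

*Step 4: the corrected error.* Define $\mathcal By=P_h(\Omega_h(y)u^{n+1}+\Omega_h(W^{n+1})y)$. We have

$$\delta\zeta^n=P_h\big(\Omega_h(W^{n+1})G_h\delta e_r^n\big)+O(\tau\beta^2\mathcal E),\qquad \mathcal B\zeta^{n+1}=O(\beta^2\mathcal E).$$

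Subtract (15) from (14) and insert (16). Then $y^n=z^n-\varepsilon\zeta^n$ satisfies $\operatorname{div}_hy^n=0$ and

$$\delta y^n+\tau\mathcal By^{n+1}=g^n,\qquad g^n=O\big(\tau h+\tau\varepsilon\beta^2\mathcal E+\varepsilon\|\delta U^n\|_k^2\big).$$

If $\operatorname{div}_hy=0$, then

$$\langle\Omega_h(y)u,y\rangle=\langle u_jD_jy_i,y_i\rangle+\langle y_j,[D_i,u_j]y_i\rangle,$$

which is at most $C\|\partial^+u\|_\infty\|y\|_0^2$ in modulus by (6). Apply this to $\partial^\alpha y$ for $|\alpha|\le k$. The remaining product-rule terms contain at most $k$ differences of $y$. In the equivalent difference norm, therefore,

$$(1-C_K\tau)\|y^{n+1}\|_k\le\|y^n\|_k+\|g^n\|_k.$$

Iterate, and use $y^n=P_hu^n-Pu(t_n)-\varepsilon\zeta^n+O(h)$. ∎

## 6. Uniform bounds when the sound waves are damped

If $\tau\gtrsim\varepsilon^2$ and $A\approx1$, the numerical solution is far from the exact one, so comparison cannot close the induction. The following proposition closes it on the whole interval $[0,T]$.

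**Proposition 8.** Let $\mu>0$, let $U$ be a solution satisfying (4), and suppose

$$\|U^0\|_s\le C,\qquad \|P_hu^0-Pu(0)\|_k\le C(h+\varepsilon).$$

There is $K$, depending on $\mu$ but not on $\kappa$, with the following property. If $\kappa\le\kappa_K$, $h$ is small and $\tau\ge\mu\varepsilon^2$, then $\|U^n\|_q\le K$ and $\rho^n\ge1/K$ for all $t_n\le T$.

*Proof.* Assume (H$_K$). Constants $C,c$ may depend on $\mu$ but **not on $K$**. We write $o(1)$ for a quantity that tends to zero as $h\to0$ with $K$ fixed, uniformly in $\varepsilon$, $N$ and the data. Thus $\varepsilon=o(1)$, and $\rho^N\ge\frac12$ for small $h$. It suffices to prove $\|U^N\|_q\le C$ for small $h$, since the induction then closes for any sufficiently large $K$.

Decompose $U^n=w^n+g^n$ orthogonally, with $w^n\in\ker L_h$.

*Step 1: the slow part.* By Lemmas 6 and 7, $\|P_hm^n-Pu(t_n)\|_k\le C_K(h+\varepsilon)$. By interpolation, this difference is $o(1)$ in $\|\cdot\|_{q+1}$. The first component of $w^n$ consists of the conserved mean of $r$ and of modes with $|\xi|\ge\pi/h$. These modes have $\|\cdot\|_{q+1}$ norm at most $C_Kh$. So, for small $h$,

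$$\|w^n\|_{q+1}\le C. \tag{17}$$

*Step 2: dissipation.* For $j\le q$ the scheme gives

$$\frac\tau\varepsilon\|L_hU^{n+1}\|_j\le\|\delta U^n\|_j+C_K\tau.$$

For $|\xi|_\infty\le\pi/(2h)$ we have $|\tilde\xi|\ge\frac2\pi|\xi|$. Estimating the other modes by the $\|\cdot\|_s$ bound, we find $\|g^n\|_{j+1}\le C\|L_hU^n\|_j+C_Kh$. Since $\tau^2/\varepsilon^2\ge\mu\tau$,

$$\sum\tau\|g^n\|_{j+1}^2\le C\sum\|\delta U^n\|_j^2+o(1). \tag{18}$$

With $j=0$, (13) gives

$$\sum\tau\|g^n\|_1^2\le C. \tag{19}$$

*Step 3: the $H^q$ balance.* Test the scheme with $2U^{n+1}$ in $\langle\cdot,\cdot\rangle_q$:

$$\|U^N\|_q^2+\sum\|\delta U^n\|_q^2\le\|U^0\|_q^2+2\sum\tau\langle F_j(U^n),D_jU^{n+1}\rangle_q.$$

Replacing $U^{n+1}$ by $U^n$ on the right costs at most $C_K\sqrt\tau$, by Lemma 6(i). Replacing $F_j(U)$ by $\frac12F_j''(0)[U,U]$ costs at most $C_K\varepsilon$. Note that $F_j''(0)$ does not depend on $\varepsilon$. Define

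$$\mathcal T(a,b,c)=\langle F_j''(0)[a,b],D_jc\rangle_q,\qquad\text{so that}\quad |\mathcal T(a,b,c)|\le C\|a\|_q\|b\|_q\|c\|_{q+1}.$$

Then

$$\|U^N\|_q^2+\sum\|\delta U^n\|_q^2\le C+\sum\tau\mathcal T(U^n,U^n,U^n)+o(1). \tag{20}$$

The difference $\mathcal T(U,U,U)-\mathcal T(g,g,g)$ equals $\mathcal T(U,U,w)+\mathcal T(w,U,g)+\mathcal T(g,w,g)$. By (17),

$$|\mathcal T(U,U,U)-\mathcal T(g,g,g)|\le C\|U\|_q^2+C\|U\|_q\|g\|_{q+1}. \tag{21}$$

Truncating $g$ to $|\xi|\le R$ changes $\mathcal T(g,g,g)$ by at most $C_K/R$. Fix $R=R(K)$ so that this is at most $1$. For small $h$ there is no aliasing. The truncated form is then a finite sum over triads of nonzero frequencies with $\xi_1+\xi_2+\xi_3=0$.

*Step 4: collinear triads.* For a line $\ell$ through the origin, let $g_\ell$ be the part of the truncated $g$ with frequencies on $\ell$. These frequencies are integer multiples of one lattice vector. Cauchy–Schwarz therefore gives $\sum_\xi|\hat g_\ell(\xi)|\le C\|g\|_1$, uniformly in $\ell$ and $R$. By Young's convolution inequality, the collinear triads contribute at most

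$$\sum_\ell|\mathcal T(g_\ell,g_\ell,g_\ell)|\le C\|g\|_1\sum_\ell\|g_\ell\|_q\|g_\ell\|_{q+1}\le C\|g\|_1\|g\|_q\|g\|_{q+1}. \tag{22}$$

*Step 5: the other triads.* Expand $\hat g^n(\xi)$ in unit eigenvectors of the symbol of $L_h$. The eigenvalues are $i\omega$ with $\omega=\pm|\tilde\xi|$. Each amplitude $a^n$ satisfies

$$\delta a^n+i\frac\tau\varepsilon\omega a^{n+1}=O(C_K\tau),\qquad |a^n|\le C_K,\qquad |\delta a^n|\le C\|\delta U^n\|_0.$$

A triad contributes products $\Pi^n=a_1^na_2^na_3^n$, with coefficients that are bounded in terms of $R$ and independent of $n$. These products satisfy

$$\delta\Pi^n+i\frac\tau\varepsilon(\omega_1+\omega_2+\omega_3)\Pi^{n+1}=O\big(C_K(\tau+\|\delta U^n\|_0^2)\big).$$

Summing in $n$ and using Lemma 6(i),

$$|\omega_1+\omega_2+\omega_3|\,\Big|\sum\tau\Pi^{n+1}\Big|\le C_K\varepsilon.$$

As $h\to0$, the frequency sum tends to $\pm|\xi_1|\pm|\xi_2|\pm|\xi_3|$. For a non-collinear triad this is nonzero, by the strict triangle inequality. There are finitely many triads, and shifting the time index costs $C_K\tau$. Hence the non-collinear triads contribute $o(1)$ to (20).

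*Step 6: conclusion.* Combine (18) for $j=q$ with (20)–(22). For small $h$,

$$\|U^N\|_q^2+c\sum\tau\|g^n\|_{q+1}^2\le C+C\sum\tau\Big(\|U^n\|_q^2+(1+\|g^n\|_1)\|U^n\|_q\|g^n\|_{q+1}\Big).$$

Young's inequality gives

$$\|U^N\|_q^2\le C+C\sum\tau\big(1+\|g^n\|_1^2\big)\|U^n\|_q^2.$$

The same inequality holds at all earlier times. Gronwall's lemma and (19) give $\|U^N\|_q\le C$. ∎

## 7. Proofs of Theorems 1 and 3

**Theorem 1(a).** Choose $K_1\ge2M$, depending on $M$, so that $\|U^0\|_q$ and $\|IU(t)\|_q$ are at most $K_1-1$. Suppose $\tau\le\mu\varepsilon^2$ and $h\le\kappa$, so that $h/\varepsilon\le\sqrt\mu$. Under (H$_{K_1}$), Lemma 6 gives

$$\|e^N\|_{k+1}\le C_{K_1}(h+\mu+\sqrt\mu),\qquad \|e^N\|_s\le C_{K_1}.$$

Fix $\mu$ small, independently of $\kappa$. For small $h$, interpolation gives $\|e^N\|_q\le1$ and $\|e^N\|_\infty\le1/(2M)$. This closes the induction.

If $\tau\ge\mu\varepsilon^2$, apply Proposition 8 with this $\mu$. Its hypothesis follows from (10).

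In both cases (H$_K$) holds up to time $T$, with $K$ independent of $\kappa$. We now choose $\kappa_*$, and then $h_*$. Lemma 6(i) and Proposition 5 give (a).

**Theorem 1(b).** We prove (b) together with

$$\sum\|\delta U^n\|_k^2\le C(h+A^2\theta). \tag{23}$$

If $h\le\varepsilon^2$, (b) follows from Lemma 6(ii) and (9). By Lemma 4(ii), $\|IU(t_{n+1})-IU(t_n)\|_k\le C\tau(A+\varepsilon)/\varepsilon$. Together with the bound on $\sum\|\delta e^n\|_{k+1}^2$, this gives (23).

If $h>\varepsilon^2$, then $\theta=1$. For $A>\gamma_0$, both claims follow from Lemma 6(i). For $A\le\gamma_0$, Lemma 4(i) provides a solution $\tilde U$ on $[0,T]$ with datum $(\varepsilon\mathfrak p_0,v_0)$. It satisfies (4) with a larger constant, and $\|U-\tilde U\|_{H^{k+3}}\le CA$. Its acoustic amplitude is zero. Lemma 6(ii), applied to $\tilde e^n=U^n-I\tilde U(t_n)$, gives

$$\max\|\tilde e^n\|_{k+1}^2+\sum\|\delta\tilde e^n\|_{k+1}^2\le C(h+A)^2.$$

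Since $\partial_t\tilde U=O(1)$ by Lemma 4(ii), both claims follow.

**Theorem 1(c).** Insert (b) and (23) into Lemma 7, and use $A\le C$. ∎

**Theorem 3.** Let $\mathfrak p$ be the mean-free pressure of $v$. The pair $(\varepsilon\mathfrak p,v)$ solves the first equation in (3) up to $O(\varepsilon)$ in $H^{k+3}$. Since $\varepsilon\le\sqrt h$ is small, Lemma 4(i) gives an exact solution $U_*$ on $[0,T]$ with $\|U_*-(0,v)\|_{H^{k+3}}\le C\varepsilon$. It satisfies (4) with a larger constant.

We have $P_hu^0-Pu_*(0)=O(h+\varepsilon)$. Proposition 8 therefore applies with reference solution $U_*$ and $\mu=1$. Lemmas 6 and 7 then give the first estimate.

The scheme and Lemma 6(i) also give

$$\sum\tau\|\operatorname{div}_hm^{n+1}\|_k^2\le C\varepsilon^2/\tau.$$

Since $(1-P_h)u^n=G_h\operatorname{div}_hm^n+O(\varepsilon)$, the second estimate follows. ∎

## 8. Proof of Theorem 2

We superpose a sound wave on a shear flow. Let $b>0$ be a small constant, chosen last, and put $\alpha=b^2A_0$. Define

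$$V=(0,b\sin x_2\,\mathbf e_1),\qquad Y(t)=\alpha\cos(x_1-t/\varepsilon)\,(1,\mathbf e_1),\qquad \nu_h=\tau\lambda h\,\frac{2-2\cos h}{h^2}.$$

Constants below do not depend on $b$ unless it is said to be fixed.

*Step 1: the term $h$.* The shear $V$ is a steady solution with $A=0$. Its numerical evolution is $V^n=(1+\nu_h)^{-n}V$. For this solution both errors are at least $cbh$.

It remains to find a solution with $A\le A_0$ whose two errors are at least $cA_0\theta-Ch$ and $c\varepsilon A_0\theta-Ch$, with $b$ fixed. Taking the larger of the errors of the two examples then proves the theorem.

*Step 2: the example.* Let $U(0)=V+Y(0)$. Here $\mathfrak p_0=0$, so $A\le C\alpha\le A_0$. By Lemma 4(i), $U$ exists on $[0,T]$, with

$$\|U\|_{H^s}\le Cb,\qquad \|U-V\|_{H^{k+3}}\le C\alpha.$$

So (4) holds for small $b$. In the notation of Lemma 7, Theorem 1 gives $\beta\le Cb$ and $\mathcal E\le C(h+\alpha\theta)$.

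The wave $Y$ solves $\partial_tY+\varepsilon^{-1}LY=0$. The solution of $\mathcal LY^n=0$ with the same datum is

$$Y^n=\alpha\operatorname{Re}(z^ne^{ix_1})(1,\mathbf e_1),\qquad z=\Big(1+\nu_h+i\frac{\tau\sin h}{\varepsilon h}\Big)^{-1}.$$

For small $h$ we have $|z|^{-2N}\ge1+N\tau^2/(2\varepsilon^2)\ge1+c\theta$. Hence

$$Y^N-Y(t_N)=\alpha\operatorname{Re}(\varpi e^{ix_1})(1,\mathbf e_1),\qquad |\varpi|\ge1-|z|^N\ge c\theta. \tag{24}$$

*Step 3: the nonlinear remainder.* Put $X=U-V-Y$ and $X^n=U^n-V^n-Y^n$. Both vanish initially, and

$$\partial_tX+\varepsilon^{-1}LX=-\mathcal N(U),\qquad \mathcal LX^n=-\tau\mathcal N_h(U^n).$$

Since $\mathcal N(V)=0$ and $F_j'(0)=0$, both $\mathcal N(U)$ and $X$ are $O(b\alpha)$ in $H^{k+2}$. Since $LV=0$, we have $\varepsilon\partial_tU=O(\alpha)$ in $H^{k+2}$, so $\varepsilon\partial_t\mathcal N(U)=O(b\alpha)$ in $H^{k+1}$. Consequently,

$$\varepsilon^2\partial_t^2X=L^2X+\varepsilon L\mathcal N(U)-\varepsilon^2\partial_t\mathcal N(U)=O(b\alpha)\quad\text{in }H^k.$$

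Also,

$$\|\mathcal N_h(U^n)-\mathcal N(U(t_n))\|_k\le C(h+b\mathcal E)\le C(h+b\alpha\theta).$$

If $\theta=1$, contractivity of the implicit step gives $\|X^n\|_k\le C(h+b\alpha)$. If $\theta<1$, the computation in (12), with one derivative fewer, gives

$$\tau^{-1}\|\mathcal L(X^n-IX(t_n))\|_k\le C(h+b\alpha\theta),$$

and we use contractivity again. In both cases, since $V^N-V=O(h)$,

$$\|e^N-(Y^N-Y(t_N))\|_k\le C(h+b\alpha\theta). \tag{25}$$

By (24), $\|U^N-U(t_N)\|_0\ge(c-Cb)\alpha\theta-Ch$. For small fixed $b$, this is the first required bound.

*Step 4: the solenoidal error.* By (24) and (25),

$$G_he_r^N=\varphi(x_1)\mathbf e_1+O(h+b\alpha\theta),$$

where $\varphi$ has frequencies $\pm1$ and $\|\varphi\|_0\ge c\alpha\theta$. Also $\Omega_h(W^N)=\Omega(b\sin x_2\,\mathbf e_1)+O(h+\alpha)$, and $\alpha\le b^2$. Therefore

$$\zeta^N=-bP_h\big(\varphi(x_1)\cos x_2\,\mathbf e_2\big)+O(h+b^2\alpha\theta).$$

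The field in parentheses has frequencies $(\pm1,\pm1,0,\dots,0)$, and $P_h$ multiplies its norm by exactly $1/\sqrt2$. Lemma 7 and (23) give

$$\|P_hu^N-Pu(t_N)-\varepsilon\zeta^N\|_0\le C\big(h+\varepsilon b^2\alpha\theta+\varepsilon\alpha^2\theta\big).$$

Using $\alpha\le b^2$ again,

$$\|P_hu^N-Pu(t_N)\|_0\ge(c-Cb)\,\varepsilon b\alpha\theta-Ch.$$

For small fixed $b$, this is the second required bound. ∎
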